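\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\newtheorem{dfn}[thm]{Definition}
\newcommand{\oT}{\overline{T}}
\newcommand{\err}{\mathrm{err}}

\begin{document}
\title{Triangle-degrees in dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\tau(\rho)$ be the largest number such that every $n$-vertex graph of edge density $\rho$ has a vertex in at least $(\tau(\rho)-o(1))\binom n2$ triangles.
Falgas-Ravry, Markstr\"om and Zhao conjectured that $\tau$ is an explicit piecewise linear function.
We show that their conjecture fails in the interval $[\frac{r-1}{r},\frac{r}{r+1}]$ for every $r\ge3$, and we determine $\tau$ on this entire interval for all sufficiently large $r$.
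For every $r\ge 3$, we also determine $\tau$ on a fixed proportion of the interval at each of its ends.
\end{abstract}

\section{Introduction}
We study how many triangles must pass through a single vertex of a graph with given edge density.
The \emph{triangle-degree} $T(y)$ of a vertex $y$ is the number of triangles containing it. For $\rho\in[0,1]$, let
$$\tau(\rho)=\liminf_{n\to\infty}\ \min\Big\{\max_{y}T(y)\Big/\tbinom n2\ :\ |V(G)|=n,\ e(G)\ge\rho\tbinom n2\Big\}.$$
Bipartite graphs give $\tau(\rho)=0$ for $\rho\le\frac12$.
By averaging, $\tau(\rho)$ is at least the minimum triangle density at edge density $\rho$.
That minimum is at least $\rho(2\rho-1)$ by Goodman's bound \cite{Go}, and it was determined by Razborov \cite{Ra}.
This settles the problem at the Tur\'an densities $\frac{r-1}{r}$. Between them, however, the graphs with the fewest triangles distribute their triangles unevenly.

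Falgas-Ravry, Markstr\"om and Zhao \cite{FMZ} studied $\tau$ in connection with covering the vertices of a $3$-graph by tetrahedra.
For $r\ge2$, let $I_r=[\frac{r-1}{r},\frac r{r+1}]$ and
$$f_r^-(\rho)=\frac{(r-1)(r-2)}{r^2}+\frac{3(r-1)}{r}\Big(\rho-\frac{r-1}{r}\Big),\quad
f_r^+(\rho)=\frac{r(r-1)}{(r+1)^2}-\frac{3(r-1)}{r+1}\Big(\frac r{r+1}-\rho\Big).$$
By adding edges evenly to the $r$-partite Tur\'an graph, or removing edges evenly from the $(r+1)$-partite one, they obtained the following bound.

\begin{thm}[Falgas-Ravry, Markstr\"om and Zhao, \cite{FMZ}]\label{T:FMZ}
For every $r\ge2$ and $\rho\in I_r$, we have $\tau(\rho)\le\min\{f_r^-(\rho),f_r^+(\rho)\}$.
\end{thm}

They proved a matching bound for tripartite graphs, gave numerical lower bounds using flag algebras, and proposed the following.

\begin{conjecture}[Falgas-Ravry, Markstr\"om and Zhao, \cite{FMZ}]\label{C:FMZ}
Equality holds in Theorem~\ref{T:FMZ} for every $r\ge2$ and $\rho\in I_r$.
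\end{conjecture}

We show that the answer is different. For $r\ge3$ and $x\in[0,1]$, put
$$\rho_r(x)=1-\frac1{r+x}-\frac{x-x^3}{(2r-3-x)(r+x)^2},\qquad \tau_r(x)=\rho_r(x)-\frac{2(r+x-1)}{(r+x)^2}.$$
The function $\rho_r$ maps $[0,1]$ increasingly onto $I_r$. With $x_r=\frac3{2r-1}$, define $\tau^*$ on $I_r$ by
$$\tau^*(\rho_r(x))=\begin{cases}f_r^-(\rho_r(x))&\text{if }0\le x\le x_r,\\ \tau_r(x)&\text{if }x_r\le x\le1.\end{cases}$$

\begin{thm}\label{T:main}
For every $r\ge3$, we have $\tau\le\tau^*$ on $I_r$.
There are absolute constants $r_0$ and $\varepsilon>0$ such that $\tau(\rho)=\tau^*(\rho)$ for $\rho\in I_r$ whenever
\begin{itemize}
\item[(a)] $r\ge r_0$, or
\item[(b)] $r\ge3$ and $\rho$ is within $\varepsilon/r^2$ of an endpoint of $I_r$.
\end{itemize}
Moreover, $\tau(\rho)=\frac32(\rho-\frac12)$ for $\frac12\le\rho\le\frac12+\varepsilon$.
\end{thm}

To our knowledge, $\tau$ had not been determined at any $\rho\in(\frac12,1)$ other than the Tur\'an densities.

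Our proof shares some features with the method that Lo \cite{Lo09} and He, Hou, Ma and Xie \cite{HHMX} used for regular graphs of odd order.
One isolates the \emph{heavy} edges, which lie in unusually many triangles, sets aside a few exceptional vertices, and recovers a partition of the rest.
The triangles on heavy edges are then counted by a codegree bound whose error term is a sum of squared degrees.
We too set aside exceptional vertices, and we apply a similar bound to common non-neighbors in each class separately, with a weight depending on the size of the class.
We also use a stability version of a theorem of Chase \cite{Ch}.

Theorem~\ref{T:main} has the following consequence.

\begin{corollary}\label{Cor}
For every $r\ge3$, Conjecture~\ref{C:FMZ} fails at each $\rho$ with $\rho_r(x_r)<\rho<\frac r{r+1}$.
For $r\ge r_0$, it holds at all other points of $I_r$.
\end{corollary}

Section 2 describes the extremal graphs.
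In Section 3 we derive Theorem~\ref{T:main} and Corollary~\ref{Cor} from a statement about finite graphs, Theorem~\ref{T:red}, which is proved in Section 4.
Section 5 discusses what remains open.

\section{Preliminaries}
We write $t^+=\max\{t,0\}$. A \emph{blow-up} of a graph replaces all vertices by independent sets of one common size.
We ignore rounding in constructions.
For an integer $r\ge2$ and $x\in[0,1]$ (with $x<1$ if $r=2$), put $N=r+x$ and
$$K(N)=\frac{2(N-1)}{N^2},\qquad W_1=\frac{x(r-x)}{r(2r-3)},\qquad W_2=\frac{x-x^3}{2r-3-x}.$$
Let $W=\min\{W_1,W_2\}$ and $\rho^*(N)=(N^2-N-W)/N^2$.

\begin{dfn}\label{D}
Let $r\ge3$ and $\beta=\frac{2(r-2)x}{2r-3-x}$.
Take a complete $r$-partite graph with $r-1$ parts of size $n/N$ and one part of size $(1+x)n/N$.
Add a $(\beta n/N)$-regular bipartite graph spanning the large part.
The family $\mathcal G(n,r,x)$ consists of the resulting graphs.
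\end{dfn}

The construction is possible because $\beta\le x\le\frac{1+x}2$.
Graphs of this shape, with other parameters, appear in the work of Lov\'asz and Simonovits \cite{LS} and of Lo \cite{Lo12}.
In units of $\frac12(n/N)^2$, a graph in $\mathcal G(n,r,x)$ has
$$(r-1)(r-2)+(1+x)(2r-2+\beta)=N^2\rho_r(x)$$
edges. The triangle-degree is $(r-1)(r-2+2\beta)$ in the large part and $(r-2)(r-3)+(1+x)(2r-4+\beta)$ elsewhere. Both numbers equal $N^2\tau_r(x)$.
By continuity,
\begin{equation}\label{E:upper}
\tau(\rho_r(x))\le\tau_r(x).
\end{equation}

We record three identities, each checked by expansion. In the first, $w$ is any real number and $\rho=(N^2-N-w)/N^2$.
\begin{align}
f_r^-(\rho)-(\rho-K(N))&=\frac{(2r-3)(W_1-w)}{rN^2},\label{E:id1}\\
W_1-W_2&=\frac{(r-1)x^2((2r-1)x-3)}{r(2r-3)(2r-3-x)},\label{E:id2}\\
f_r^+(\rho_r(x))-\tau_r(x)&=\frac{2(r-1)(1-x)^2(2r-3+rx)}{(r+1)^2N^2(2r-3-x)}.\label{E:id3}
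\end{align}
For $r\ge3$, the derivatives of $W_1$ and $W_2$ in $x$ are less than $\frac23$.
Hence $\rho_r$ and $\rho^*$ increase at rate at least $1/(3N^2)$, and $\rho^*$ maps $[r,r+1]$ onto $I_r$.
By \eqref{E:id1} and \eqref{E:id2},
\begin{equation}\label{E:star}
\tau^*(\rho^*(N))=\rho^*(N)-K(N).
\end{equation}
For $r=2$ we have $W=W_1$. The function $\rho^*$ is again strictly increasing, and \eqref{E:star} holds with $f_2^-$ in place of $\tau^*$.

\section{Proofs of Theorem~\ref{T:main} and Corollary~\ref{Cor}}
It is easier to fix the difference between the number of edges and the largest triangle-degree, and then bound the number of edges.

\begin{thm}\label{T:red}
There exist $\delta>0$ and $r_0$ with the following property.
Let $G$ be an $n$-vertex graph and $s$ a positive integer such that $N=n/s\ge2$ and
$$e(G)-T(y)\ge s(n-s)\quad\text{for every vertex }y.$$
Write $N=r+x$ with $r=\lfloor N\rfloor$.
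Then $e(G)\le\frac12\rho^*(N)n^2$, provided that $x\le\delta$, or $r\ge3$ and $x\ge1-\delta$, or $r\ge r_0$.
\end{thm}

\noindent\textbf{Proof of Theorem~\ref{T:main} (Assuming Theorem~\ref{T:red}).}
The upper bounds follow from Theorem~\ref{T:FMZ} and \eqref{E:upper}.
If $\varepsilon$ is small enough, each density in the statement has the form $\rho=\rho^*(N)$ with $N=r+x$ and $x\in[0,1]$, where $x\le\delta$, or $r\ge3$ and $x>1-\delta$, or $r\ge r_0$.
By \eqref{E:star}, we must show that $\tau(\rho)\ge\rho-K(N)$. For $x=0$ this is Goodman's bound.

Suppose that $x>0$ and $\tau(\rho)<\rho-K(N)$.
Choose a rational $N'<N$ so close to $N$ that Theorem~\ref{T:red} applies to $N'$ and $K(N')<\rho-\tau(\rho)$.
There are arbitrarily large graphs with $e(G)\ge\rho\binom n2$ and $e(G)-T(y)\ge\frac12K(N')n^2$ for all $y$.
Passing to a blow-up, we may assume that $s=n/N'$ is an integer, and then $\frac12K(N')n^2=s(n-s)$.
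Theorem~\ref{T:red} gives $\rho\le\rho^*(N')<\rho^*(N)$, a contradiction.\qed

\medskip
\noindent\textbf{Proof of Corollary~\ref{Cor}.}
For $x_r<x<1$, the identities \eqref{E:id1}--\eqref{E:id3} show that $\tau_r(x)$ is smaller than both $f_r^-(\rho_r(x))$ and $f_r^+(\rho_r(x))$.
So \eqref{E:upper} gives the first assertion.
At $\rho_r(x_r)$ we have $f_r^-<f_r^+$. As $f_r^-$ has the larger slope, this also holds to the left of $\rho_r(x_r)$.
The second assertion now follows from Theorem~\ref{T:main}.\qed

\medskip
For example, take parts of sizes $\frac{4n}{15},\frac{4n}{15},\frac{7n}{15}$ and inner degree $\frac{8n}{45}$.
This gives $\tau(\frac{488}{675})\le\frac{896}{2700}$, whereas the conjectured value is $\frac{903}{2700}$.

\section{Proof of Theorem~\ref{T:red}}
We first show that the hypothesis forces $G$ to consist of nearly independent sets of size about $s$, together with a remainder.
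When $x$ is near $0$ or $1$, the remainder is tiny and a weighted count of heavy edges suffices.
Otherwise we show that the remainder has size about $(1+x)s$, and we treat it as a single class.

Let $V=V(G)$ and $L=2N$. Give each vertex mass $1/s$.
From now on $|X|$ denotes mass, so $|V|=N$, and integrals are the corresponding weighted sums.
Pairs and triples are ordered, may contain repetitions, and carry the product mass.
Let $U$ be the complement of $G$ with a loop at every vertex, and let $M(y)$ be the neighborhood of $y$ in $U$. Put
$$u(y)=|M(y)|,\qquad v(y)=u(y)-1,\qquad v(X)=\int_Xv.$$
Let $c(y)$ be the mass of pairs in $M(y)$ that are edges of $G$.
The edges of $G$ meeting $M(y)$ have mass $2\int_{M(y)}(N-u)-c(y)$, and by hypothesis this is at least $2(N-1)$. Therefore
\begin{equation}\label{E:local}
(L-2)v(y)\ge c(y)+2\int_{M(y)}v\qquad\text{for every }y\in V.
\end{equation}
At a vertex minimizing $v$, this gives $(N-1-u)v\ge0$. Since $N\ge2$, it follows that $v\ge0$ everywhere.

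We have $2e(G)/s^2=N^2-N-v(V)$. So we assume, for a contradiction, that
\begin{equation}\label{E:contra}
v(V)<W.
\end{equation}
In particular $x>0$. Blow-ups preserve all these quantities, so $s$ may be taken as large as we wish. Define
$$P(a)=a(a-1)(2-a),\qquad h(a)=\frac{P(a)}{L-3a}.$$
Then $W_1=rh(N/r)$ and $W_2=h(1+x)$.

\subsection{Counting heavy edges}
Let $A\subseteq V$ and $a=|A|$. We think of $A$ as a class, and of the edges of $G[A]$ as the heavy edges.
For $y\in A$ and $z\notin A$, put
$$b(y)=|A\setminus M(y)|,\quad m(y)=|M(y)\setminus A|,\quad p(z)=|M(z)\cap A|,\quad q(z)=|M(z)\setminus A|.$$
Let $B=\int_Ab$ and $D=\int_Am=\int_{V\setminus A}p$. On $A$ we have $b+v=a-1+m$, so
\begin{equation}\label{E:deg}
v(A)+B=a(a-1)+D.
\end{equation}
The following inequality is our counterpart of the main count in \cite{Lo09,HHMX}.

\begin{lem}\label{L:set}
For every $A\subseteq V$,
$$(L-3a)v(A)\ge P(a)+aD+2\int_{V\setminus A}pq-4\int_Abm.$$
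\end{lem}
\begin{proof}
The integral $\int_Ac$ equals the integral of $|M(z)\cap M(z')\cap A|$ over the edges $(z,z')$ of $G$.
An edge inside $A$ contributes at least $a-b(z)-b(z')$. For fixed $z\notin A$, the edges from $z$ to $A$ contribute at least $p(z)(a-p(z))-\int_{M(z)\cap A}b$. Thus
$$\int_Ac\ge aB-2\int_Ab^2+2\int_{V\setminus A}p(a-p)-2\int_Abm.$$
Also, $\int_{y\in A}\int_{M(y)}v=\int_A(a-b)v+\int_{V\setminus A}pv$.
Integrating \eqref{E:local} over $A$ and using $b+v=a-1+m$, we get
$$(L-2-2a)v(A)\ge(2-a)B+2\int_{V\setminus A}p(a-p+v)-4\int_Abm.$$
Now substitute for $B$ from \eqref{E:deg} and use $v-p=q-1$.
\end{proof}

\subsection{Finding the classes}
\begin{lem}\label{L:cl}
Let $0<\theta\le\frac1{100}$, $0<\zeta\le\frac\theta6$ and $\eta=\frac{\theta\zeta}{50}$.
There are disjoint sets $A_1,\dots,A_k$ containing every vertex $y$ with $Lv(y)\le\eta$, such that each $A=A_i$ satisfies
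\begin{itemize}
\item[(1)] $|a-1|\le\zeta$ and $B+D\le\zeta$;
\item[(2)] $b(y)+m(y)\le2\theta$ for all $y\in A$;
\item[(3)] $q(z)\ge\theta/3$ for all $z\notin A$.
\end{itemize}
\end{lem}
\begin{proof}
Let $d(y,z)=|M(y)\triangle M(z)|$, and call $y$ \emph{good} if $Lv(y)\le\eta$.
Since $d(y,z)\le2|M(y)\setminus M(z)|+v(z)$, inequality \eqref{E:local} shows that every good $y$ satisfies
\begin{equation}\label{E:good}
\int_{z\in M(y)}d(y,z)\le2\eta.
\end{equation}
For such $y$, let $A=A(y)=\{z:d(y,z)\le\theta\}$. By \eqref{E:good}, $|M(y)\setminus A|\le2\eta/\theta$.
Each $z\in A\setminus M(y)$ has $U$-degree at least $\frac12$ into $M(y)$, so \eqref{E:good} also gives $|A\setminus M(y)|\le4\eta$.
Hence $|A\triangle M(y)|\le\zeta/8$, and $|M(z)\triangle A|$ differs from $d(y,z)$ by at most $\zeta/8$ for every $z$.
This gives (2), and together with \eqref{E:good} it gives (1).
For $z\notin A$, we have $2q(z)+a-u(z)=|M(z)\triangle A|\ge\theta-\zeta$, which gives (3).

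If $y,y'$ are good and $A(y)$ meets $A(y')$, then $d(y,y')\le2\theta$, so $|M(y)\cap M(y')|\ge\frac12$.
Averaging the triangle inequality over this intersection gives $d(y,y')\le8\eta\le\theta$.
Hence a maximal family of disjoint sets $A(y)$ covers all good vertices.
\end{proof}

We write $a_i,B_i,D_i,p_i,q_i$ for the quantities belonging to $A_i$, and we put $v_i=v(A_i)$ and $Y=V\setminus\bigcup_iA_i$.

\subsection{The cases near a Tur\'an density}
In this subsection $x\le\delta$, or $r\ge3$ and $x\ge1-\delta$.
We take $\theta=\frac1{100}$ and $\zeta=\frac\theta6$.
Implied constants are absolute, and $o(1)$ tends to zero with $\delta$, uniformly in $r$.

By \eqref{E:contra}, we have $Lv(V)\le8\delta$. Hence $|Y|\le8\delta/\eta=o(1)$.
By \eqref{E:deg}, $P(a_i)=(2-a_i)(v_i+B_i-D_i)$. So Lemmas~\ref{L:set} and~\ref{L:cl} give
$$Lv_i\ge(1-\zeta-8\theta)B_i+(\tfrac23\theta-2\zeta)D_i\ge\tfrac12B_i+\tfrac13\theta D_i.$$
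Together with \eqref{E:deg}, this shows that
\begin{equation}\label{E:small}
|Y|+\sum_i\big(B_i+D_i+|a_i-1|\big)=o(1).
\end{equation}
Thus $k=r$ if $x\le\delta$, and $k=r+1$ if $x\ge1-\delta$.

\subsubsection{The case when $x\le\delta$}
\begin{claim}\label{Cl:opt}
If $t_1,\dots,t_r\ge0$ have sum $x$, then $\sum_ih(1+t_i)\ge W$.
\end{claim}
\begin{proof}
Put $\psi(t)=h(1+t)$ and $t_0=(L-3)/3>x$. Then
$$3\psi(t)=t^2+t_0t+t_0^2-1-\frac{t_0^3-t_0}{t_0-t}.$$
If $t_0\le1$, then $\psi$ is convex and the sum is at least $W_1$.
Otherwise $\psi''$ is strictly decreasing and strictly concave on $[0,x]$.
Consider a minimizer. Its positive coordinates share one value of $\psi'$.
If two of them satisfy $t<t'$, then $\int_t^{t'}\psi''=0$, so $\psi''(t)+\psi''(t')<0$ by concavity.
Moving mass between them then decreases the sum. So all positive coordinates have one value $t$.

If only one coordinate is positive, the sum is $W_2$.
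Otherwise minimality gives $\psi''(t)\ge0$, and hence $\psi'(0)<\psi'(t)$.
Then no coordinate is zero, and the sum is $W_1$.
\end{proof}

Let $\omega=1/(L-3)$ and $D^*=\sum_iD_i$. Lemma~\ref{L:set} can be written as
$$v_i\ge h(a_i)+\frac1{L-3a_i}\int_{z\notin A_i}\Big(p_i(z)\big(a_i+2q_i(z)\big)-4\int_{M(z)\cap A_i}b\Big),$$
and $1/(L-3a_i)=(1+o(1))\omega$.
If $z$ lies in another class, then $q_i(z)\ge1-3\theta$, so the integrand is at least $2p_i(z)$.
If $z\in Y$, then $q_i(z)\ge\theta/3$ and $\sum_ip_i(z)\ge1-o(1)$, while the negative terms sum to at most $4\sum_iB_i=o(1)$. Consequently,
\begin{equation}\label{E:left}
v(V)\ge\sum_ih(a_i)+(1+\theta/2)\omega D^*.
\end{equation}
We have $|Y|\le(1+o(1))D^*$, and \eqref{E:deg} gives $\sum_i(1-a_i)^+\le2D^*$.
So there are $a_i'\ge1$ with $\sum_ia_i'=N$ and $\sum_i|a_i'-a_i|=O(D^*)$.
Since $h'=(1+o(1))\omega$ near $1$, we obtain
$$\sum_ih(a_i')\le\sum_ih(a_i)+\omega|Y|+o(\omega)D^*\le v(V).$$
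Claim~\ref{Cl:opt} now contradicts \eqref{E:contra}.

\subsubsection{The case when $x\ge1-\delta$}
Here $L'=L-6\ge1$. Put $d_i=1-a_i$, ordered so that $d_1\ge d_2\ge\cdots$, and let $d_i'=\max_{j\ne i}d_j^+$. Define
$$S=\sum_id_i^+,\qquad S^-=\sum_i(-d_i)^+,\qquad \Delta=S^-+|Y|+\sum_iB_i.$$
Then $S=1-x+S^-+|Y|$, and in particular $d_1>0$.

For $z\in A_j$ with $j\ne i$, we have $q_i(z)\ge1-d_i'-b(z)$. Hence Lemma~\ref{L:set} gives
$$(L-3a_i)v_i\ge P(a_i)+(3-d_i-2d_i')D_i-E_i,$$
where
$$E_i=4\int_{A_i}bm+2\sum_{j\ne i}\int_{A_j}bp_i+2\int_Yp_i(1-q_i)^+.$$
On $Y$ we have $\sum_ip_i\le1+v$ and $q_i\ge\max\{\theta/3,v-o(1)\}$.
Treating $v\le\theta/6$ and $v>\theta/6$ separately, we find that $\sum_ip_i(1-q_i)^+\le1-\theta^2/40$. Therefore
\begin{equation}\label{E:Ei}
\sum_iE_i\le12\theta\sum_iB_i+(2-\theta^2/20)|Y|.
\end{equation}
Substituting $D_i=v_i+B_i+a_id_i$, we get
\begin{equation}\label{E:vi}
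v_i\ge d_i\Gamma(d_i,d_i')+\frac{2B_i-E_i}{L'+4d_i+2d_i'},\qquad\text{where }\ \Gamma(d,d')=\frac{2(1-d)(1-d-d')}{L'+4d+2d'}.
\end{equation}

Let $\nu=(2d_1+d_2^+)/3$. If $d_i>0$, then
$$\Gamma(d_i,d_i')\ge\Gamma(d_1,d_2^+)\ge\Gamma(\nu,\nu).$$
The second inequality holds because the denominators agree and $d_1(d_1+d_2^+)\ge2\nu^2$.
Put $\Phi(t)=t\Gamma(t/2,t/2)=h(2-t)$. Then $\Phi(1-x)=W_2$, and $\Phi'=(2+o(1))/L'$ near zero. It follows that
$$L'S\,\Gamma(\nu,\nu)\ge L'W_2+(2-o(1))(S^-+|Y|)-o(1)(2\nu-S)^+.$$
We now add the inequalities \eqref{E:vi}. When $d_i<0$, we first halve the right side, which is allowed since $v_i\ge0$.
Using \eqref{E:Ei}, we obtain
$$L'\big(v(V)-W_2\big)\ge\frac{\theta^2}{40}\Delta-o(1)(2\nu-S)^+.$$
Fix a large absolute constant $C_0$. If $2\nu-S\le C_0\Delta$, this contradicts \eqref{E:contra} for small $\delta$.

So assume that $2\nu-S>C_0\Delta$. Put $S'=S-d_1$ and $g=d_1-S'$.
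We have $3(2\nu-S)=g-2(S'-d_2^+)$ and $S'\ge d_2^+$. Hence $g>3C_0\Delta$ and $d_1-d_2^+<\frac32g$.
The edges of $U$ leaving $A_1$ end in $Y$ or in another class, so $\sum_{j\ge2}D_j\ge D_1-2|Y|$.
By \eqref{E:deg},
$$v(V)\ge v_1+\sum_{j\ge2}\big(D_j-B_j-d_j+d_j^2\big)\ge2v_1+g-\big(d_1^2-(d_2^+)^2\big)-O(\Delta)\ge2v_1+\frac g2-O(\Delta).$$
Finally, \eqref{E:Ei} and \eqref{E:vi} give $2v_1\ge\Phi(2\nu)-O(\Delta)\ge W_2-O(\Delta)$.
For large $C_0$ we conclude that $v(V)\ge W_2$, a contradiction.

\subsection{The case when $\delta<x<1-\delta$}
The constant $\delta$ is now fixed.
If no $r_0$ exists, there is a sequence of counterexamples with $r,s\to\infty$ along which $x$ converges.
In this subsection $o(1)$ refers to that sequence.

Let $F$ be the function of period $1$ with $F(t)=t-t^3$ on $[0,1]$.
Strict concavity on $[0,1]$ gives $F(t)+F(t')\ge F(t+t')$, with equality only if $t$ or $t'$ is an integer.
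By \eqref{E:contra},
\begin{equation}\label{E:budget}
Lv(V)\le F(x)+o(1),\qquad v(V)=o(1).
\end{equation}

\subsubsection{Triangles in the complement}
Let $U'$ be a graph with a loop at every vertex, with vertex masses $1/s$ and all degrees at most $1$.
For a vertex set $Z$, let $\oT'(Z)$ be the mass of pairwise adjacent triples in $Z$, and put
$$\xi(Z)=|Z|-\oT'(Z)-F(|Z|).$$
For $y\in Z$, let $u_Z(y)$ be its degree in $Z$, and let $Z_y$ be the set of its non-neighbors in $Z$.

The next lemma is a form of Chase's theorem \cite{Ch}, which proved a conjecture of Gan, Loh and Sudakov; see also \cite{CD}.
We repeat his argument because we need its error term.

\begin{lem}[Chase \cite{Ch}]\label{L:chase}
For every $Z$, we have $\xi(Z)\ge0$ and
\begin{equation}\label{E:chase}
|Z|\xi(Z)\ge\int_{y\in Z}\Big(\xi(Z_y)+F(u_Z(y))+F(|Z|-u_Z(y))-F(|Z|)\Big).
\end{equation}
\end{lem}
\begin{proof}
In a graph on four vertices, count the vertices $y$ such that the other three form a triangle containing a neighbor of $y$.
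This number is at most the number of vertices of degree three. Indeed, it is nonzero only for $K_4$, for $K_4$ minus an edge, and for a triangle with a pendant edge, and in these graphs the two numbers agree.
Integrating over quadruples gives $\int_{y\in Z}(\oT'(Z)-\oT'(Z_y))\le\int_Zu_Z^3$, which rearranges to \eqref{E:chase}.
Then $\xi\ge0$ follows by induction from the subadditivity of $F$.
\end{proof}

\begin{lem}\label{L:stab}
Suppose that $|X|=O(1)$, that $|X|-x$ is within $o(1)$ of an integer, and that $\xi(X)=o(1)$ and $\int_X(1-u_X)=o(1)$.
Then some $A\subseteq X$ has mass $1+x+o(1)$ and sends $U'$-edges of total mass $o(1)$ to $X\setminus A$.
\end{lem}
\begin{proof}
For $y\in X$, let $\partial(y)\le1$ be the mass of edges from $X\setminus X_y$ to $X_y$. Then
$$\int_X\partial=\int_Xu_X^2-\oT'(X)=F(x)+o(1).$$
By \eqref{E:chase}, $\int_{y\in X}\xi(X_y)=o(1)$.
So we can choose $y$ such that $u_X(y)=1-o(1)$, $\xi(X_y)=o(1)$, and $\partial(y)$ is bounded away from zero.
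Put $Z=X_y$. Then $|Z|-x$ is within $o(1)$ of an integer, and $\int_Z(1-u_Z)\ge\partial(y)$.

Consider a set of mass $\sigma\le x/2$ consisting of vertices with $u_Z\le x/4$.
Deleting it from $Z$ and applying Lemma~\ref{L:chase} gives
$$\xi(Z)\ge\sigma\big(1-\tfrac3{16}x^2\big)+F(|Z|-\sigma)-F(|Z|)\ge\sigma\big(\tfrac9{16}x^2-o(1)\big).$$
So the vertices with $u_Z\le x/4$ have total mass $o(1)$.

Now apply \eqref{E:chase} to $Z$.
Outside a set of mass $o(1)$, every $z\in Z$ has $\xi(Z_z)=o(1)$ and $u_Z(z)\in\{x+o(1),1-o(1)\}$.
Since $\int_Z(1-u_Z)$ is bounded away from zero, the value $x+o(1)$ occurs for some such $z$.
Put $Z'=Z_z$ and $A=X\setminus Z'$. Then $|A|=1+x+o(1)$, and $|Z'|$ is within $o(1)$ of an integer.
The edges between $A$ and $Z'$ have mass at most $\int_{Z'}(1-u_{Z'})\le|Z'|-\oT'(Z')=o(1)$.
\end{proof}

We return to $U$. For $X\subseteq V$, let $\oT(X)$ be the mass of pairwise $U$-adjacent triples in $X$, and define
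$$\Psi(X)=|X|-\oT(X)+\int_X(6v+3v^2).$$
Since $\int_Vc=\int_Vu^2-\oT(V)$, integrating \eqref{E:local} over $V$ gives
\begin{equation}\label{E:psi1}
Lv(V)\ge\Psi(V).
\end{equation}
For each $y\in X$, select a subset of $M(y)\setminus\{y\}$ of mass $v(y)$, and delete the edges from $y$ to this subset.
The resulting graph $U'$ on $X$ has degrees at most $1$. The triples destroyed have mass at most $3\int_X(u^2-1)$. Thus
\begin{equation}\label{E:psi2}
\Psi(X)\ge|X|-\oT'(X)\ge F(|X|).
\end{equation}
Finally, inclusion--exclusion shows that every set $A$ satisfies
\begin{equation}\label{E:ie}
\oT(A)\le a^3-3aB+3\int_Ab^2.
\end{equation}

\subsubsection{Refining the structure}
Choose constants $0<\zeta\ll\kappa\ll\theta\ll\delta$, each sufficiently small in terms of those to its right, and apply Lemma~\ref{L:cl}.
Below, $C$ denotes constants that depend only on $\delta,\theta,\kappa$. Put
$$\alpha=3x^2,\qquad\lambda=1-\alpha,\qquad p_0=\tfrac14(1-x)(3+x).$$
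Then
\begin{equation}\label{E:p0}
\tfrac12(1-x^2)+\tfrac14\delta^2\le p_0\le1-x-\tfrac14\delta^2.
\end{equation}
Let $I\subseteq\{1,\dots,k\}$ have $\ell$ elements.
For $z\notin\bigcup_{i\in I}A_i$, put $\pi(z)=\sum_{i\in I}p_i(z)$.
Let $J$ be the set of these vertices with $\pi\ge p_0$, and let $R$ be the set of those with $\pi<p_0$.
The set $J$ consists of the exceptional vertices. Define
$$\err=\sum_{i\in I}(B_i+D_i),\qquad\mu=v(V\setminus R),\qquad\sigma=N-\ell-|R|=|J|+\sum_{i\in I}(a_i-1).$$
We have $|J|\le\err/p_0$. So \eqref{E:deg} gives $|\sigma|\le C(\err+\mu)$.

\begin{lem}\label{L:master}
For every $I$, we have $\Psi(V)\ge\Psi(R)+\lambda\sigma+\kappa\,\err-C\mu$.
\end{lem}
\begin{proof}
For $z\in J$, put $\bar q=u-\pi$. Counting the triples that meet $J$ or some $A_i$ with $i\in I$, we get
$$\Psi(V)-\Psi(R)-\lambda\sigma\ge\sum_{i\in I}\Big(Q_i-3\int_{V\setminus A_i}p_i^2\Big)+\int_J(\alpha+6v+3v^2-3\bar q^2),$$
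where $Q_i=a_i-\lambda(a_i-1)-\oT(A_i)-3\int_{A_i}m^2$. By \eqref{E:deg},
$$a_i-a_i^3-\lambda(a_i-1)=(3-\alpha+O(\zeta))(D_i-B_i-v_i).$$
On $A_i$ we have $b,m\le2\theta$ and $m\le b+v+\zeta$.
So $\int_{A_i}b^2\le2\theta B_i$ and $\int_{A_i}m^2\le2\theta(B_i+v_i)+\zeta D_i$.
With \eqref{E:ie}, this gives
$$Q_i\ge\kappa(B_i+D_i)+(3-\alpha-2\kappa)D_i-5v_i.$$
It remains to account for the terms $p_i(z)(3-\alpha-2\kappa-3p_i(z))$ with $i\in I$ and $z\notin A_i$.
If $z\notin J$, then $p_i(z)\le p_0$, and the term is nonnegative by \eqref{E:p0}.
For $z\in J$, it suffices to prove that
$$\varphi:=\alpha+6v+3v^2-3\bar q^2+(3-\alpha-2\kappa)\pi-3\sum_{i\in I}p_i^2\ge-Cv.$$

Let $p^*=\max_{i\in I}p_i\le2$, so that $\sum_{i\in I} p_i^2\le\pi p^*$.
If $v\ge\kappa$, then $\varphi\ge-3-6u\ge-Cv$.
If $v<\kappa$, then $\pi=1-\bar q+O(\kappa)$, and hence
$$\varphi\ge\bar q(3+\alpha-6\bar q)+3\pi(\pi-p^*)-O(\kappa).$$
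Since $\pi\ge p_0$, inequality \eqref{E:p0} shows that $3+\alpha-6\bar q$ and $3\pi$ are both at least $\delta^2$.
Also, $\bar q+\pi-p^*=u-p^*\ge\theta/3$ by Lemma~\ref{L:cl}(3).
Therefore $\varphi\ge\delta^2\theta/3-O(\kappa)\ge0$.
\end{proof}

\begin{claim}\label{Cl:str}
For $I=\{1,\dots,k\}$, we have $\err=o(1)$, $|R|=1+x+o(1)$ and $k=r-1$.
\end{claim}
\begin{proof}
First let $I$ be arbitrary. If $|\sigma|\le\delta$, then \eqref{E:psi2} gives
$$\Psi(R)\ge F(x-\sigma)\ge F(x)-\lambda\sigma-4\sigma^2.$$
By \eqref{E:budget}, \eqref{E:psi1} and Lemma~\ref{L:master}, it follows that $\kappa\,\err\le C\,\err^2+o(1)$.
So there is $\varepsilon_0>0$, depending only on $\delta,\theta,\kappa$, such that $\err\le\varepsilon_0$ implies $\err=o(1)$, uniformly in $I$.
Each class contributes at most $\zeta\le\varepsilon_0/2$ to $\err$.
Adding the classes one at a time, we conclude that $\err=o(1)$ for $I=\{1,\dots,k\}$.

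Fix this $I$. Then $|J|$ and $\sigma$ are $o(1)$.
Every vertex of $R$ has $Lv>\eta$, so $|R|=O(1)$.
The $U$-edges leaving $R$ have mass at most $\err+|J||R|=o(1)$.
Let $U'$ be the graph on $R$ used in \eqref{E:psi2}. The deleted edges have mass at most $2v(R)=o(1)$, so $\int_R(1-u_R)=o(1)$.
Lemma~\ref{L:master} gives $\Psi(R)\le F(x)+o(1)$, and hence $\xi(R)=o(1)$.

By Lemma~\ref{L:stab}, some $A\subseteq R$ has $a=1+x+o(1)$ and $D=o(1)$, where $D$ is measured in $U$.
Lemma~\ref{L:set} gives $Lv(A)\ge F(x)-o(1)$.
By \eqref{E:budget}, we get $\eta|R\setminus A|\le Lv(R\setminus A)=o(1)$.
Thus $|R|=1+x+o(1)$, and $\sigma=o(1)$ forces $k=r-1$.
\end{proof}

\subsubsection{Completing the proof}
Keep $I=\{1,\dots,k\}$, and let $a,b,m,B,D$ now refer to the set $R$.
Put $a^*=1+x$, so that $\sigma=a^*-a$.
On $R$ we have $b=a-1+m-v$ and $(m-v)^2\le m^2+v^2$.
Substituting into \eqref{E:ie}, we obtain
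$$\Psi(R)\ge P(a)+3a\,v(R)+3\int_Rm(2-a-m).$$
By \eqref{E:p0} and Claim~\ref{Cl:str}, every vertex of $R$ has $m\le p_0+|J|\le2-a$. So the last integral is nonnegative.

We have $P'(a^*)=\lambda$, $v(R)=o(1)$ and $|\sigma|\le C(\err+\mu)=o(1)$.
Hence \eqref{E:psi1} and Lemma~\ref{L:master} give
\begin{equation}\label{E:one}
(L-3a^*)v(R)+(L+C)\mu\ge P(a^*)+\tfrac\kappa2\,\err.
\end{equation}
On the other hand, $D\le\err+|J||R|\le C\,\err$. So Lemma~\ref{L:set}, applied to $R$, gives
\begin{equation}\label{E:two}
(L-3a^*)v(R)+C\mu\ge P(a^*)-C\,\err.
\end{equation}
Choose the constant $\gamma\in(0,1)$ with $(1-\gamma)\kappa/2=\gamma C$.
Adding $1-\gamma$ times \eqref{E:one} to $\gamma$ times \eqref{E:two}, we get
$$(L-3a^*)v(R)+\big((1-\gamma)L+C\big)\mu\ge P(a^*).$$
For large $r$, the coefficient of $\mu$ is at most $L-3a^*$.
Thus $v(V)=v(R)+\mu\ge h(a^*)=W_2$, contradicting \eqref{E:contra}.
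This proves Theorem~\ref{T:red}.\qed

\section{Concluding remarks}
Theorem~\ref{T:main} determines $\tau$ outside finitely many of the intervals $I_r$.
It does not determine $\tau$ in the middle of $I_r$ for $3\le r<r_0$, and we have not computed $r_0$.
We expect that $\tau=\tau^*$ on $I_r$ for every $r\ge3$.
On $I_2$ our construction gives no improvement, and Conjecture~\ref{C:FMZ} remains open there for $\frac12+\varepsilon<\rho<\frac23$.

The covering problem for tetrahedra in \cite{FMZ} leads to the density $\frac{19}{27}\in I_3$.
Since $\frac{19}{27}<\frac{115}{162}=\rho_3(x_3)$, we have $\tau^*(\frac{19}{27})=\frac8{27}$, which agrees with the value predicted there.
It would be interesting to prove Theorem~\ref{T:red} at this point.

\end{document}
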